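\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

{\Large\bfseries\noindent Subexponential Algorithms for Track Layouts, Layered Path Decompositions, and Leveled Planarity\par}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent\emph{Abstract.} Bannister, Devanny, Dujmovi\'c, Eppstein, and Wood characterized leveled planar graphs by their track-number and by their layered pathwidth. They deduced that testing for track-number at most 3, or for layered pathwidth at most 1, is NP-complete. We make this result quantitative and extend it to every layered pathwidth. Both problems can be solved in time $2^{O(\sqrt n)}$ on $n$-vertex graphs. For each fixed $k\ge2$, testing for layered pathwidth at most $k$ is NP-complete and can be done in time $2^{O(n/\log n)}$. Both exponents are matched by reductions. Improving the first by more than a constant factor would solve $N\times N$ tiling problems in time $2^{o(N)}$, and so improving either would solve 3-SAT with $m$ clauses in time $2^{o(m)}$.

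\section{Introduction}

A \emph{track layout} distributes the vertices of a graph among ordered independent sets, the \emph{tracks}, so that the edges between any two tracks can be drawn without crossings. The least possible number of tracks is the \emph{track-number}. The \emph{layered pathwidth} measures how many vertices of one layer must share a bag, when a path decomposition is combined with a layering. Bannister et al.~\cite{BDDEW} proved that three conditions on a graph are equivalent: it is leveled planar, it has layered pathwidth at most 1, and it is bipartite with track-number at most 3. Leveled planarity is NP-complete~\cite{HR}, and hence so are the tests for these values of the two parameters. Dujmovi\'c, Morin, and Yelle~\cite{DMY} extended the structural part of this theorem by bounding the layered pathwidth of all 3-track graphs. Here we sharpen its algorithmic part.

The best published bounds that we know are exponential in the number $n$ of vertices. Once every edge is directed upward or downward, the levels are determined and a drawing can be found in linear time~\cite{JLM}. Thus leveled planarity can be tested in time $2^{O(n)}$. Depian et al.~\cite{DFGS} obtained the same bound for the closely related graphs of queue-number 1. For two-page book embeddings, Ganian et al.~\cite{GMOPR} achieve time $2^{O(\sqrt n)}$ through an algorithm that is single-exponential in treewidth. An obstacle to this approach is that leveled planarity is not finite state on graphs of bounded treewidth~\cite{BDDEW}.

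We first show that track-number at most 3, layered pathwidth at most 1, leveled planarity, and queue-number at most 1 can all be tested in time $2^{O(\sqrt n)}$ (Section~\ref{sec:one}). The idea is that a face of length $\ell$ transmits only $O(\sqrt\ell)$ bits. This is exactly what a weighted planar separator can afford. We then test for layered pathwidth at most $k$ in time $2^{O(n/\log n)}$, for every fixed $k$ (Section~\ref{sec:k}).

Finally, we give matching reductions (Section~\ref{sec:lower}). An $N\times N$ tiling problem reduces to leveled planarity on $O(N^2)$ vertices. For every $k\ge2$, a 3-SAT formula with $m$ clauses reduces to testing layered pathwidth at most $k$ on $O(m\log m)$ vertices. The consequences of subexponential algorithms for satisfiability are under active study~\cite{KPSXZ}, so we state these results as unconditional reductions and do not assume the Exponential Time Hypothesis~\cite{IPZ}. Unless 3-SAT can be solved in time $2^{O(m^{1-\varepsilon})}$ for some $\varepsilon>0$, the optimal exponent is $n^{1/2}$ for layered pathwidth 1 and $n$ for every larger width, up to factors $n^{o(1)}$. We do not prove converse reductions, so faster satisfiability algorithms might still yield lower-order savings. We also leave open the corresponding question for four or more tracks.

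\section{Definitions}

\subsection{Layered path decompositions}

A \emph{layering} of $G$ is a map $f:V(G)\to\mathbb Z$ with $|f(u)-f(v)|\le1$ for each edge $uv$. We describe a path decomposition by giving each vertex a closed interval of times at which it is \emph{active}, so that adjacent vertices have intersecting intervals. We often identify a vertex with its interval. The layered pathwidth is the least $k$ for which some layering and some such intervals never have more than $k$ active vertices in one layer. We may assume that all endpoints are distinct, so the decomposition is a sequence of \emph{events} in which vertices \emph{enter} and \emph{leave}. Recall that pairwise intersecting intervals have a common point.

\subsection{Drawings on a cylinder}

A \emph{leveled planar drawing} is a crossing-free drawing in the plane with vertices at integer heights, in which each edge is a monotone curve between consecutive heights. For $p\in\{1,3\}$, a \emph{$p$-drawing} is defined in the same way on the cylinder $\mathbb R\times(\mathbb R/p\mathbb Z)$, whose second coordinate is the height. We direct each edge upward.

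A 3-drawing is the same as a 3-track layout. A graph has a 1-drawing if and only if it has queue-number at most 1, meaning that some vertex order has no two nested edges. Indeed, nested edges cross on the cylinder however they are directed, while non-nested edges directed from left to right do not cross.

The \emph{rise} of a walk is its net change in height. A cycle in a $p$-drawing is a simple closed curve, so its rise is $0$ or $\pm p$. By parity, the rise is $0$ exactly when the cycle is even. Unrolling the cylinder \emph{lifts} a $p$-drawing to a periodic leveled planar drawing, in which each connected bipartite subgraph lifts to isomorphic copies of itself. Conversely, a sufficiently sheared plane drawing can be wrapped onto the cylinder. So, as in~\cite{BDDEW}, a bipartite graph has a $p$-drawing if and only if it is leveled planar.

\subsection{Branches and bridges}

A \emph{branch} at a vertex $z$ of a connected graph $G$ is a component of $G-z$ together with its edges to $z$. A \emph{bridge} of a pair $\{u,v\}$ is a component of $G-\{u,v\}$ adjacent to both $u$ and $v$, together with its edges to them. The \emph{size} of a branch or bridge is its number of edges.

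\section{Leveled planarity and 3-track layouts}\label{sec:one}

This section gives an algorithm for finding $p$-drawings. We assume that $G$ is connected and planar, with $m=O(n)$ edges.

\subsection{Faces and crimps}

We begin by expressing the existence of a drawing one face at a time. The angle labels below come from upward planarity~\cite{BDLM}, and crimps come from flat folding~\cite{BH}. Lemma~\ref{lem:faces} is a cylindrical analogue of a theorem of Abel et al.~\cite{Abel}.

A \emph{configuration} of a connected graph consists of an orientation, a cyclic order of the edges at each vertex, and a label $0$, $1$ or $2$ on each angle. An angle has label $1$ exactly when one of its edges enters the vertex and the other leaves it. The labels at each vertex must sum to $2$. One should think of the edges as nearly vertical, and of the labels as multiples of $\pi$.

Traverse each face with the face on the right. Its \emph{profile} records how the height changes, with one adjustment. At an angle labeled $0$, the profile turns right at distance $1/3$ short of the height of the vertex. At an angle labeled $2$, it turns left at distance $1/3$ beyond that height. Thus a profile is a cyclic sequence of monotone \emph{runs} of given lengths, separated by left and right turns. Two peaks, or two valleys, at the same height turn in the same direction. A profile is \emph{drawable} if some simple closed curve on the cylinder has these runs and turns.

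A \emph{lens} is a profile with rise $0$ and two turns. A run is \emph{short} if it is no longer than each of the adjacent runs. If the two turns of a short run have opposite directions, then a \emph{crimp} deletes both turns. This merges runs of lengths $a\ge b\le c$ into one of length $a-b+c$.

\begin{lemma}\label{lem:crimp}
Let $P$ be a profile, not a lens, with a short run. If $P$ is drawable, then the turns of this run have opposite directions. Whenever they have opposite directions, $P$ is drawable if and only if the crimped profile is.
\end{lemma}

\begin{proof}
Call a profile \emph{plane} if either it has rise $0$ and belongs to a simple closed curve in the plane, or it has rise $\pm p$ and every finite portion of its periodic repetition belongs to a simple arc in the plane. By lifting, drawable profiles are plane.

Consider a simple curve in the plane with consecutive runs of lengths $a\ge b\le c$. If the two turns between them had the same direction, the third run would start between the first two. It would then hit them no later than the height of their common turn. So the directions are opposite.

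Shorten the middle run slightly at both ends. Now it lies on a subarc $Q$, with just these two turns, that joins the two boundary lines of a horizontal slab through its interior. Since $Q$ separates the slab, we can move everything on its left far to the left, move everything on its right far to the right, and replace $Q$ by a monotone arc. The other turns are unaffected. Doing this for each copy of the run shows that a crimp of a plane profile is plane.

Next suppose that the crimped profile is drawable. If it has no turns, draw the long run of $P$ as a helix and the short run as a straight segment between consecutive windings. Otherwise the merged run joins two distinct turns, and we redraw it as a narrow zigzag. Care is needed only if $a=b$ or $b=c$. If $a=b$, say, then the turn that starts the first run and the turn that ends the second have the same height. They therefore have the same direction, opposite to that of the turn between them. Hence the new turn lies on the outer side of the old one, where there is room for it. So $P$ is drawable.

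It remains to see that plane profiles are drawable. This is clear without turns, and a plane lens can be wrapped onto the cylinder. In any other plane profile, crimp a shortest run, apply induction, and undo the crimp.
\end{proof}

Drawability can therefore be tested by crimping repeatedly. We must end either with a lens whose turns have the same direction, or with rise $\pm p$ and no turns.

For a face $F$ with $L$ left and $R$ right turns, let $\tau(F)=1+(L-R)/2$. Crimps preserve this number. For a drawable face, it is the number of ends of the cylinder on the right of the curve. A configuration is \emph{good} if every face is drawable and some face has $\tau(F)>0$.

\begin{lemma}\label{lem:faces}
A connected oriented graph with at least one edge has a $p$-drawing with all edges directed upward if and only if it has a good configuration.
\end{lemma}

\begin{proof}
Given a configuration, replace each vertex by a box of height $2/3$. Replace each edge by a strip from the top of one box to the bottom of another, attached in the prescribed order. After rounding corners, the boundary curves of this ribbon surface have the profiles of the faces. The labels sum to $2|V|$ over the $2|E|$ angles, so $\sum_F\tau(F)$ equals the Euler characteristic of the embedding.

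A $p$-drawing determines a configuration whose ribbon surface lies on the cylinder. Its faces are therefore drawable, and $\sum_F\tau(F)=2$.

Conversely, a good configuration has positive Euler characteristic, so it lies on a sphere and $\sum_F\tau(F)=2$. Each face has rise divisible by $p$, so heights modulo $p$ are well defined on the ribbon surface. Draw each profile on the cylinder, and glue the region on its right to the corresponding boundary curve, preserving heights. We obtain a sphere $\Sigma$ with two punctures, near which it looks like the ends of the cylinder.

The height function on $\Sigma$ has no critical points, so by Ehresmann's theorem it is a fibre bundle over $\mathbb R/p\mathbb Z$. Each fibre has one ray at each puncture, and so consists of one line and possibly some circles. The lines sweep out a component of $\Sigma$, so there are no circles. Thus $\Sigma$ is the cylinder with its usual height, and it contains the required drawing.
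\end{proof}

A path in a $p$-drawing is \emph{confined} if, after lifting, its inner vertices lie strictly between the heights of its ends. We allow the two ends to be the same vertex of $G$.

\begin{lemma}\label{lem:straight}
In a $p$-drawing of a connected graph, let $Q$ be a confined path whose inner vertices have degree two. If $Q$ is replaced by a monotone path of the same rise, then the resulting graph has a $p$-drawing in which the other edges keep their directions.
\end{lemma}

\begin{proof}
On each side of $Q$, all turns lie strictly between the heights of the midpoints of its first and last edges. If there are any turns, then a shortest run between two of them is short, and the face is not a lens. By Lemma~\ref{lem:crimp}, we may crimp until no turns remain on either side. So the new configuration is good, and Lemma~\ref{lem:faces} applies.
\end{proof}

In the other direction, consider a monotone path whose inner vertices have degree two. We can \emph{substitute} for it any number of leveled planar drawings of the same height that have its ends alone on their extreme levels. They are placed side by side in a thin neighborhood of the path. If one end is a leaf, then only the other end needs to be alone, and the drawings may be shorter.

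\subsection{Reducing the number of branches and bridges}

Fix a $p$-drawing. A bridge of $\{u,v\}$ is \emph{confined} if it lifts isomorphically, with its other vertices strictly between $u$ and $v$ in height. Its \emph{rise} is then the rise from $u$ to $v$. A bipartite branch at $z$ is \emph{confined} if, after lifting, its other vertices all lie above $z$ or all lie below $z$. A non-bipartite branch is \emph{confined} if it lifts to a confined bridge between two copies of $z$ whose heights differ by $p$.

\begin{lemma}\label{lem:few}
Among any branches at $z$, or any bridges of $\{u,v\}$, of total size $s$, at most $16\sqrt s+4$ are not confined. Two confined bridges of $\{u,v\}$ have rises that are equal or differ by $p$.
\end{lemma}

\begin{proof}
An \emph{arc} is a lifted path whose ends have equal height and whose inner vertices all lie above or all lie below that height. Consider arcs that start at one vertex and meet only at their ends. Divide them into four classes, according to whether they run above or below this vertex and end to its left or right. The arcs of a class are nested, so they reach distinct heights, and $q$ of them have total length at least $2+4+\dots+2q>q^2$. Hence there are at most $4\sqrt s$ such arcs of total length $s$.

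A bipartite branch that is not confined has a second vertex at the height of $z$, and so contains an arc from $z$. Similarly, a bridge that lifts isomorphically but is not confined has an arc from $u$ or $v$. If $u$ and $v$ have equal height, this is an initial part of a path between them. Otherwise, suppose that an inner vertex is at least as high as the higher of the two. Walking from it to a neighbor of the lower one, we find an inner vertex exactly that high. The other case is symmetric. So among bridges with the same lifted ends, at most $8\sqrt s$ are not confined.

At most two bridges contain an odd cycle avoiding $v$. For three such cycles would go around the cylinder and share at most $u$. One of them would separate the other two, although these are connected through $v$. The same holds with $u$ and $v$ exchanged. Every other bridge lifts isomorphically. Any two of them contain a cycle through $u$ and $v$, so their rises differ by $0$ or $p$. There are thus at most two rises, which proves the claims about bridges.

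Likewise, at most two branches contain an odd cycle avoiding $z$. In any other non-bipartite branch, the component of $G-z$ lifts isomorphically and is adjacent to exactly two copies of $z$, at height difference $p$. The bound for bridges applies to these branches.
\end{proof}

Call a branch or bridge \emph{tiny} if its size is at most $\sqrt m$, where $m$ always refers to the input graph. We can examine all possible levelings of a tiny subgraph in time $2^{O(\sqrt m)}$, by trying every orientation and testing level planarity~\cite{JLM}.

For a tiny bipartite branch $C$ at $z$, let $d(C)$ be the least height of a leveled planar drawing with $z$ alone on the bottom level. For a tiny non-bipartite branch, let $d(C)=p$ if $z$ can be split into two vertices that are alone on the extreme levels of a leveled planar drawing of height $p$. If no such drawing exists, let $d(C)=\infty$.

Suppose that some family of tiny branches at $z$, all bipartite or all non-bipartite, has total size $s$ and more than $16\sqrt s+5$ members. (Such a family can be found by sorting by size.) Then we delete a member $C$ that minimizes $d(C)$. This does not change the answer. In a $p$-drawing of the remaining graph, Lemma~\ref{lem:few} gives a confined member $C'$, whose height is at least $d(C')\ge d(C)$. Delete all of $C'$ except a confined path of that height, straighten this path by Lemma~\ref{lem:straight}, and substitute both $C'$ and $C$.

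We apply this rule exhaustively and continue to call the graph $G$. Branches of total size $s$ include at most $s/\sqrt m\le\sqrt s$ that are not tiny. Therefore:
\begin{equation}\label{eq:branches}
\text{any family of branches at a vertex, of total size $s$, has $O(\sqrt s)$ members.}
\end{equation}

A pair $\{u,v\}$ is \emph{crowded} if it has more than $\sqrt m$ bridges. For a crowded pair and an integer $\Delta$, consider the tiny bridges that have a leveled planar drawing with $u$ and $v$ alone on the extreme levels and rise $\Delta$ from $u$ to $v$. Their union, if nonempty, is a \emph{bundle}. To \emph{replace} the bundle means to exchange it for a monotone path of rise $\Delta$, which we treat as a single \emph{long edge}. By substitution, if replacing some disjoint bundles gives a graph with a $p$-drawing, then $G$ has one too.

\begin{lemma}\label{lem:bundle}
If $G$ has a $p$-drawing, then we can replace disjoint bundles, at most two for each pair, to obtain a graph $G'$ with a $p$-drawing. Moreover, each pair has only $O(\sqrt m)$ bridges outside its own replaced bundles.
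\end{lemma}

\begin{proof}
For each crowded pair, choose the bundles whose $\Delta$ is the rise of a tiny confined bridge. By Lemma~\ref{lem:few} there are at most two, and they are disjoint since their rises have different parity. A vertex of a crowded pair has degree greater than $\sqrt m$, so it is not an inner vertex of a tiny bridge. Hence bundles of different pairs are also disjoint. Delete all of each chosen bundle except one confined path, and apply Lemma~\ref{lem:straight}. A remaining bridge of a crowded pair is either not confined or not tiny, and there are $O(\sqrt m)$ of each kind.
\end{proof}

\subsection{Weighted nooses}

A \emph{noose} of a plane graph is a simple closed curve that meets the graph only at vertices and visits each face at most once. The next lemma is a weighted form of the sphere-cut decompositions of Dorn et al.~\cite{DPBF}. Its proof uses the geometric separator argument of Miller et al.~\cite{MTTV}.

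\begin{lemma}\label{lem:noose}
Let $K$ be a 3-connected plane graph with positive integer weights $w$ on its vertices and faces, and let $W=(\sum_x w(x)^2)^{1/2}$. For any edge $e$, the set $E(K)-e$ can be split recursively in two, down to single edges, so that every set that arises is one side of a noose visiting vertices and faces of total weight $O(W)$.
\end{lemma}

\begin{proof}
The medial graph $M$ has a vertex for each edge of $K$ and an edge for each angle. Give the angle between a vertex $v$ and a face $F$ the weight $w(v)+w(F)$. Let $\partial X$ be the weight of the edges of $M$ leaving a set $X$. For a single vertex this is at most $4W$.

By Brightwell and Scheinerman~\cite{BS}, the vertices and the faces of $K$ can be represented by two families of spherical caps, each family having disjoint interiors. Each edge of $K$ is represented by a point, and the points of the edges around a vertex or face lie in order on the boundary of its cap.

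Place masses on these points, each less than a quarter of the total. A centerpoint of the masses lies inside the sphere, and a M\"obius transformation moves it to the center. Now a random great circle has at most $3/4$ of the mass on each side. It meets a cap of area $\alpha$ with probability $O(\sqrt\alpha)$, and then cuts at most two angles of the corresponding vertex or face. The total area is bounded, so by the Cauchy--Schwarz inequality some such circle cuts weight at most $c_0W$, for an absolute constant $c_0$.

Let $c_1=\max\{4c_0,21\}$. Any set $X$ with $|X|\ge2$ and $\partial X\le c_1W$ splits into two sets that satisfy the same bound on $\partial$. If $\partial X\le(c_1-4)W$, split off one vertex. Otherwise, give each vertex of $X$ a mass equal to its contribution to $\partial X$, and use the circle above. Starting from $V(M)$, we obtain a carving of $M$, that is, a recursive bipartition, of width at most $c_1W$.

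Seymour and Thomas~\cite[(5.1)]{ST} proved that every 2-connected edge-weighted graph has a carving of minimum width in which both sides of every cut are connected. Such a cut of $M$ is dual to a noose of $K$ with half its weight. Root this carving at $e$.
\end{proof}

\subsection{Dynamic programming}

Let $A\subseteq E(G)$ be a disjoint union of edges and bundles, and regard the bundles as long edges. In a \emph{partial configuration} on $A$, the edges are oriented and each incident vertex is either closed or open. A \emph{closed} vertex has all its edges in $A$, cyclically ordered and labeled as in a configuration. An \emph{open} vertex has a linear order on its edges in $A$, with labels of sum at most $2$ on the angles between consecutive edges. Tracing faces gives closed walks, which we require to be drawable, and one \emph{open walk} from each open vertex.

The profile of an open walk starts and ends half a level inside its first and last edges. Suppose that one of its inner runs is short. Then this run is short in every face containing the walk. Such a face is not a lens, because the two neighboring runs together are longer than the short one. By Lemma~\ref{lem:crimp}, we may crimp the run, or discard the partial configuration if its turns have the same direction.

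When no short inner run remains, the run lengths first increase and then decrease. For a walk of length $\ell$, they are multiples of $1/6$ with sum $O(\ell)$, and the heights of the turns determine their directions. An integer $\ell$ has $2^{O(\sqrt\ell)}$ partitions, so the crimped profile can be written with $O(\sqrt\ell)$ bits.

A \emph{summary} of a partial configuration records:
\begin{itemize}
\item the set $A$, the open vertices, and their label sums;
\item the ends, the rise, and a fully crimped profile of each open walk; and
\item whether some closed walk has $\tau>0$.
\end{itemize}
To \emph{glue} two partial configurations on disjoint sets, we concatenate their linear orders at each common vertex, label the new angles, and possibly close some vertices. A summary of the result can be computed from the two summaries and these choices.

We keep only summaries with a short \emph{code}. A code is a self-delimiting bit string that names $A$ and its open vertices in one of the following two ways, and then lists the rest of the summary.
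\begin{enumerate}
\item It names one or two vertices $u,v$, which include all open vertices, and at most two bundles of $\{u,v\}$. The other edges of $G$ split into branches at $u$ or $v$, bridges, and possibly the edge $uv$. One bit for each of these parts, and for each named bundle, says whether it lies in $A$.
\item It names the 3-connected skeleton $K$ of a rigid node in the SPQR tree~\cite{DT} of a block of $G$. The embedding of $K$ is unique up to reflection. The code describes a noose of $K$, using $O(\log\deg x)$ bits to leave each vertex or face $x$, and selects one side. At each vertex of the noose, it spends one bit on each branch that avoids the rest of $K$. The set $A$ consists of the selected branches, the subgraphs represented by the edges of $K$ on the selected side, and the branches avoiding the rest of $K$ at vertices strictly on that side. The open walks join consecutive vertices of the noose.
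\end{enumerate}

The algorithm starts with the summaries of single edges and bundles. It glues summaries in all possible ways, retaining those that have a code of at most $c\sqrt m$ bits, for a sufficiently large constant $c$. It accepts if it obtains the summary of a good configuration on all of $E(G)$.

\begin{lemma}\label{lem:complete}
If $G$ has a $p$-drawing, then the algorithm accepts.
\end{lemma}

\begin{proof}
Take $G'$ from Lemma~\ref{lem:bundle}, with a good configuration. A \emph{patch} is a nonempty proper subset of $E(G')$ whose edges are consecutive around every vertex. It inherits a partial configuration, in which the open vertices are those that also have edges outside the patch. When a patch is the disjoint union of two patches, it is obtained by gluing them.

A patch with at most two open vertices has a code of the first kind with $O(\sqrt m)$ bits, by~\eqref{eq:branches} and Lemma~\ref{lem:bundle}. Call it \emph{narrow} if, in addition, its open vertices are connected outside the patch. We prove by induction on size that the algorithm finds a summary of every narrow patch $A$. This suffices, since deleting one edge from $G'$ leaves a narrow patch or nothing. Single edges are given, so let $|A|\ge2$.

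If $A$ has one open vertex, split off the first edge at that vertex. The rest is narrow. If $A$ has two open vertices $u,v$ but no path between them, then its two components are narrow.

Otherwise, add to $A$ a new edge $e=uv$ along an outside path, and let $B$ be the block containing $e$. The edges of $A$ outside $B$ form branches, each lying in one angle of $B$. Assign all branches in an angle to one of the two edges of this angle, other than $e$. Any subset of $B-e$ that is consecutive around each vertex of $B$ then extends, by its assigned branches, to a patch. The open vertices of this patch are those that the subset shares with the rest of $B$.

Now use the SPQR decomposition of $B$ rooted at $e$. If $B-e$ is a single edge, split off the branches in one angle. If it is a series or parallel composition, it splits into two parts that extend to narrow patches. In the remaining case it has a 3-connected skeleton $K$ containing $e$. This is a rigid skeleton of $G'$, and hence of $G$. Each edge of $K-e$ represents a smaller narrow patch, to which induction applies.

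For a face $F$ of $K$, let $\ell_F$ be the total length of the open walks along $F$ of these patches. For a vertex $x$ of $K$, let $s_x$ be the total size of the branches of $G$ at $x$ that avoid $K-x$. Put
\[
w(F)=\bigl\lceil\sqrt{\ell_F}\,\bigr\rceil,\qquad w(x)=\bigl\lceil\sqrt{\deg_K x+s_x}\,\bigr\rceil .
\]
Each side of an edge of $G'$ is counted in at most one $\ell_F$. The branches counted at different vertices are disjoint. Hence the squares of the weights sum to $O(m)$.

Lemma~\ref{lem:noose} now assembles $A$ by gluing patches bounded by nooses of weight $O(\sqrt m)$. Each has a code of the second kind. A face $F$ on its noose costs $O(w(F))$ bits, for the next step and the profile. A vertex $x$ costs $O(w(x))$ bits, for the next step, the label sum and, by~\eqref{eq:branches}, the branches. So the code has $O(\sqrt m)$ bits and the summary is retained. The weights depend on the unknown drawing, but the algorithm does not need them.
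\end{proof}

\begin{theorem}\label{thm:one}
Each of the following properties of an $n$-vertex graph can be tested in time $2^{O(\sqrt n)}$: track-number at most 3, layered pathwidth at most 1, leveled planarity, and queue-number at most 1.
\end{theorem}

\begin{proof}
If the algorithm accepts, it has built a good configuration of a graph obtained from $G$ by replacing disjoint bundles. By Lemma~\ref{lem:faces} and substitution, $G$ has a $p$-drawing. Lemma~\ref{lem:complete} gives the converse. There are $2^{O(\sqrt m)}$ codes, and each retained summary has $O(\sqrt m)$ open vertices. So two summaries can be glued in $2^{O(\sqrt m)}$ ways, and the total time is $2^{O(\sqrt n)}$. The cases $p=3$ and $p=1$ give the first and last properties. The other two are equivalent to being bipartite with track-number at most 3~\cite{BDDEW}.
\end{proof}

\section{Larger layered pathwidth}\label{sec:k}

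Fix $k$; implicit constants may now depend on it. Our algorithm combines Baker's shifting technique~\cite{Baker} with the identification of isomorphic small components. The latter idea has been used for intervalizing colored graphs~\cite{BvR} and for subgraph isomorphism~\cite{BNZ}. Two components of $G-X$ are \emph{twins} if some isomorphism between them preserves adjacency to every vertex of $X$.

\begin{lemma}\label{lem:twins}
Let $G$ be connected with layered pathwidth at most $k$, and let $X$ be a nonempty set of vertices. The components of $G-X$ with at most $s$ vertices form at most $|X|\,2^{O(s)}$ twin classes.
\end{lemma}

\begin{proof}
Fix a decomposition of width at most $k$. The intervals of a component $C$ cover an interval $J$. Suppose that a neighbor $x\in X$ of $C$ enters or leaves during $J$. At that time, $C$ has an active vertex within $s$ layers of $x$. So each $x$ accounts for at most $2k(2s+1)$ such components.

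For any other component $C$, every neighbor is active throughout $J$. Let $x$ be the neighbor that enters last, and let $Y$ be the set of vertices active at that moment. Then $Y$ depends only on $x$, contains all neighbors of $C$, and has at most $k$ vertices per layer.

Given $x$, we can describe $C$ up to twins with $O(s)$ bits. Record its lowest layer relative to $x$. For each two consecutive layers, list the events of $C$ in these layers in order. For a vertex that leaves, record which of the at most $2k$ active vertices it is. For a vertex that enters, record its layer, and its adjacency to these active vertices and to the at most $3k$ vertices of $Y$ within one layer of it. Vertices are matched between lists by their order of entry within a layer.
\end{proof}

\begin{theorem}\label{thm:k}
For every fixed $k$, layered pathwidth at most $k$ can be tested in time $2^{O(n/\log n)}$.
\end{theorem}

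\begin{proof}
We may assume that $G$ is connected, that $n$ is large, and that the layers are numbered from $1$ to $n$. Let $h=\lceil\sqrt n\,\rceil$. In any solution, for some residue $r$, the layers congruent to $r$ modulo $h$ contain a set $S$ of at most $\sqrt n$ vertices. We try all $n^{O(\sqrt n)}$ choices of $r$, of $S$, and of layers and an event sequence for $S$ that are valid for $G[S]$. The other layers form \emph{bands} of fewer than $h$ consecutive layers.

We process one band at a time, running through the whole event sequence of $S$ for each. A \emph{state} consists of the current band, a position in this sequence, the set $B$ of active vertices in the band with their layers, and the set $D$ of vertices outside $S$ that have left. There are four kinds of move.
\begin{itemize}
\item A new vertex enters a layer of the band with fewer than $k$ active vertices. This requires that none of its neighbors has left, and that its neighbors in $S\cup B$ lie within one layer of it.
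\item A vertex of $B$ leaves, provided that all its neighbors have entered.
\item The position in the sequence advances.
\item If $B$ is empty, we pass to the next band and reset the position.
\end{itemize}
Whether a vertex of $S$ has entered or left is read from the current position. The goal is $D=V(G)\setminus S$. A decomposition consistent with our choices gives a sequence of moves that reaches the goal. Conversely, from such a sequence we obtain a decomposition by merging the events of the different bands along the common events of $S$.

In every reachable state, $X=S\cup B$ has $O(\sqrt n)$ vertices and $D$ is a union of components of $G-X$. Call a component \emph{small} if it has at most $\delta\log n$ vertices. For a sufficiently small constant $\delta>0$, Lemma~\ref{lem:twins} allows us to reject $G$ if the small components ever form more than $n^{3/4}$ twin classes. These classes can be found by brute force in time $n^{O(\log\log n)}$.

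Call two states equivalent if they differ only by exchanging small twins inside and outside $D$. Such an exchange is an automorphism of $G$ fixing $X$ pointwise, so equivalent states have the same distance to the goal. It therefore suffices to explore one state from each equivalence class. A class is determined by the band, the position, $B$ and its layers, the large components in $D$, and the number of components in $D$ from each twin class. The number of classes is at most
\[
n^{O(\sqrt n)}\cdot 2^{n/(\delta\log n)}\cdot(n+1)^{n^{3/4}}=2^{O(n/\log n)}.\qedhere
\]
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Leveled planarity}

In a \emph{tiling problem}, each cell of an $N\times N$ board has a list of square tiles, whose sides are colored from a fixed set. We must choose one tile per cell so that adjacent tiles agree on their common side. A 3-SAT formula with $m$ clauses is a tiling problem with $N=O(m)$ and two colors: each column carries the value of a variable, and each row carries a bit saying whether its clause is satisfied so far.

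We pass through a \emph{height problem}, related to Saxe's problem of embedding weighted graphs in a line~\cite{Saxe}. Its input is a grid whose edges are directed rightward and downward and are labeled by sets of integers. A solution is a function $g$ on the grid points such that the \emph{difference} $g(\text{head})-g(\text{tail})$ of each edge lies in its label.

\begin{lemma}\label{lem:height}
A tiling problem reduces in polynomial time to a height problem on an $O(N)\times O(N)$ grid, with labels among $\{0\}$, $\{1\}$, $\{0,\pm1\}$, $\{0,\pm3\}$ and $\{0,4\}$, where each $\pm$ denotes a single choice of sign. If the latter has a solution, it has one with values in $[0,4]$.
\end{lemma}

\begin{proof}
First express the tiling as an exact cover problem. There is an element for each cell, and an element for each color of each side shared by two cells. There is a set for each cell and each tile on its list. This set contains the element of the cell, the elements of the tile's colors on its right and lower sides, and the elements of all other colors on its left and upper sides.

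Represent each set by a vertical grid segment and each element by a horizontal one, so that parallel segments are disjoint and each set crosses all its elements. To do so, give each row and column of the board a strip of $O(1)$ grid lines. A set of cell $(i,j)$ runs in column strip $j$ through row strips $i-1$ and $i$. An element of this cell, or of its right or lower side, runs in row strip $i$ through column strips $j$ and $j+1$. We use only grid lines divisible by $4$, and end the segments at coordinates congruent to $2$ modulo $4$. For a set $S$ and an element $e$, label the edges as follows.
\begin{itemize}
\item A horizontal edge with its head on $S$ gets $\{0,4\}$ if it lies on an element of $S$, and $\{0,3\}$ otherwise. One with its tail on $S$ gets $\{0,-3\}$.
\item The vertical edges just above and just below $S$ get $\{0,3\}$ and $\{0,-3\}$, respectively.
\item A vertical edge with its head on $e$ gets $\{0,1\}$, except that it gets $\{0\}$ at the left end of $e$ and $\{1\}$ at the right end.
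\item A vertical edge with its tail on $e$, and the horizontal edge just right of $e$, get $\{0,-1\}$.
\item All other edges get $\{0\}$.
\end{itemize}

Given an exact cover, start with $g=0$. Add $3$ along each chosen set. Add $1$ along each element, from its crossing with the set that covers it to its right end. This is a solution with values in $[0,4]$.

Conversely, consider any solution. In a grid square beside a set $S$, the two vertical differences differ by at most $1$, and so the two horizontal differences do too. Hence the horizontal edges with tail on $S$ all have the same difference. Those with head on $S$ have differences that are either all zero or all nonzero. Choose $S$ in the latter case. Now follow the squares just above an element $e$, from left to right. The vertical difference grows by $4-3=1$ at each chosen set containing $e$, and is otherwise unchanged. It starts at $0$ and ends at $1$, so $e$ is covered exactly once.
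\end{proof}

Our reduction uses rigid pieces built from $K_{2,3}$, in the spirit of the original hardness proof of Heath and Rosenberg~\cite{HR}.

\begin{theorem}\label{thm:tiling}
A tiling problem reduces in polynomial time to testing leveled planarity of a bipartite graph with $O(N^2)$ vertices.
\end{theorem}

\begin{proof}
A \emph{rod} of length $a$ is a path $r_0\dots r_a$ with two extra common neighbors of $r_{y-1}$ and $r_{y+1}$ for each $0<y<a$. These extra vertices, and $r_y$, have \emph{index} $y$. In a leveled planar drawing, $r_{y-1}$ and $r_{y+1}$ cannot share a level, since two of their three common neighbors would then share a level and cause a crossing. So the level of a rod vertex is a constant plus $\epsilon$ times its index, for a sign $\epsilon=\pm1$. A rod can be drawn with the extra vertices on the left for odd $y$ and on the right for even $y$. Let $\lambda_y$ and $\rho_y$ be the leftmost and rightmost vertices of index $y$ in this drawing.

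Take the height problem of Lemma~\ref{lem:height}. Write each label as the intersection of two sets of the form $\{c,c+a\}$. Use the same set twice for a label of size two, and use $a=1$ for a singleton. Then $a\le4$ and $|2c+a|\le4$.

For each grid point $(i,j)$, take a rod of length $170$, called its \emph{post}. For an edge to $(i,j+1)$ let $\eta=1$, and associate its two sets with $y=120$ and $y=150$. For an edge to $(i+1,j)$ let $\eta=-1$, and use $y=20$ and $y=50$. For each set $\{c,c+a\}$, add a rod of length $a$, called a \emph{link}. Its ends are $\rho_y$ in the post of the tail and $\lambda_{y'}$ in the post of the head, where
\[
y'=y-100\eta-2c-a .
\]
Since $y-y'\equiv a\pmod 2$, the graph is bipartite.

Suppose that both posts have sign $+1$, and write the level of the base of post $(i,j)$ as $100(j-i)+2g(i,j)$. If the grid edge has difference $\gamma$, then the level of $\lambda_{y'}$ minus that of $\rho_y$ is $2\gamma-2c-a$. This equals $\pm a$ exactly when $\gamma\in\{c,c+a\}$.

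In any leveled planar drawing, adjacent posts have the same sign. Indeed, their two links are $30$ indices apart on one post and at least $28$ apart on the other, and each link spans at most $4$ levels. After a reflection all signs are $+1$, and then $g$ solves the height problem.

Conversely, take a solution with values in $[0,4]$. Draw post $(i,j)$ at the level above, in a column numbered $i+j$, and draw the links between consecutive columns. Posts in one column occupy disjoint ranges of levels, as do links between the same two columns. Each link stays within the ranges of its two posts and is attached to their facing sides. So there are no crossings.
\end{proof}

The graph is bipartite, so the theorem applies to all four properties in Theorem~\ref{thm:one}.

\subsection{Layered pathwidth at least two}

In \emph{Orthogonal Vector Crafting}, we are given a binary string $s$ of length $N$ and binary strings $t_1,\dots,t_q$ of total length $N$. We must order the $t_i$ so that their concatenation has no $1$ in a position where $s$ has a $1$. Bodlaender and van der Zanden~\cite[proofs of Theorems 1 and 2]{BvdZ} reduce 3-SAT with $m$ clauses to this problem in polynomial time, with $N=O(m\log m)$ and with every $t_i$ a palindrome. They apply this to intervalizing colored graphs. Our construction follows the same plan of threading paths through a frame. Here, however, the layers are not given, and edges may join only nearby layers.

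\begin{theorem}\label{thm:sat}
For every fixed $k\ge2$, 3-SAT with $m$ clauses reduces in polynomial time to testing layered pathwidth at most $k$ on a graph with $O(m\log m)$ vertices. In particular, this problem is NP-complete.
\end{theorem}

\begin{proof}
We build a graph with $O(N)$ vertices, each having an intended layer.

\emph{The core.} The \emph{frame} is the sequence $a_0,b_1,a_1,\dots,b_N,a_N$, with each $a_g$ in layer 1 and each $b_g$ in layer 3. Every two consecutive frame vertices have three common neighbors in layer 2, called \emph{gate vertices}. If position $g$ of $s$ is $1$, add a vertex $c_g$ in layer 2, adjacent to $a_{g-1}$ and $a_g$. For each string $t_i$, of length $r$, add a \emph{key}, which is a path
\[
\beta_0\,\mu_1\,\alpha_1\,\mu_1'\,\beta_1\ \cdots\ \beta_{r-1}\,\mu_r\,\alpha_r\,\mu_r'\,\beta_r .
\]
Its vertices of types $\alpha$, $\mu$ and $\beta$ lie in layers 1, 2 and 3, respectively. If position $j$ of $t_i$ is $1$, add two vertices in layer 2 that form a triangle with $\alpha_j$. All these vertices form the \emph{core}.

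\emph{The remaining vertices.} Add cliques $Z_1,Z_2,Z_3$ of sizes $k-1,k-2,k-1$ in layers $1,2,3$. Join $Z_i$ to all core vertices of layer $i$. Join $Z_1\cup Z_3$ to $Z_2$ and to all core vertices of layer 2. Extend $a_0$ and $a_N$ to cliques $Q$ and $Q'$ of size $k$ in layer 1, using new vertices. In layer 2, add a vertex $y$ joined to $Q\cup Z_3$ and a vertex $y'$ joined to $Q'\cup Z_3$.

Finally, add a \emph{ruler}. It has sets $X_0,\dots,X_4$ of size $k$, with $X_i$ in layer $i$ and each $X_i\cup X_{i+1}$ a clique. For $i=1,2,3$, it also has a set $Y_i$ of $3k+1$ vertices in layer $i$, each joined to $X_{i-1}\cup X_{i+1}$. Choose $u_0\in X_0$ and $u_4\in X_4$. Join them to all non-ruler vertices of layers 1 and 3, respectively.

\emph{From a decomposition to an ordering.} Consider a decomposition of width at most $k$. If a vertex of $X_{i-1}$ and a vertex of $X_{i+1}$ had disjoint intervals, all of $Y_i$ would be active between them, within three layers. This is impossible. So $X_{i-1}\cup X_i\cup X_{i+1}$ is active at a common time. These $3k$ vertices fill the three layers around any vertex of $X_i$. Hence $X_i$ is the middle layer, and the cliques $X_{i-1}$ and $X_{i+1}$ lie on opposite sides of it. We may thus assume that each $X_i$ lies in layer $i$. Every non-ruler vertex lies on a path of length four from $u_0$ to $u_4$ through the intended layers, so it too is in its intended layer.

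Any simultaneously active core vertices of layer $i$ have a common time with $Z_i$. Consequently layers $1,2,3$ never have more than $1,2,1$ active core vertices, respectively.

Consecutive frame vertices intersect, as otherwise their three gate vertices would be active together. For the $j$th consecutive pair, choose a time $\theta_j$ at which both are active along with a gate vertex. Frame vertices two steps apart are disjoint, so $\theta_{j+1}$ lies strictly between $\theta_j$ and $\theta_{j+2}$. We may assume that $\theta_1<\dots<\theta_{2N}$. Each $\theta_j$ belongs to at most one vertex of type $\mu$, and to none of type $\beta$.

Let $z\in Z_1$. It meets $a_0$, $a_N$ and every $\alpha$. It does not contain all of $a_0$, since it is inactive when the whole of $Q$ is active. Similarly it does not contain all of $a_N$. So every $\alpha$ lies between $a_0$ and $a_N$, and hence between $a_{g-1}$ and $a_g$ for some $g$, which we call its \emph{position}. Then $\alpha\subseteq[\theta_{2g-1},\theta_{2g}]\subseteq b_g$. Its two neighbors on the key each meet a vertex of type $\beta$, which is disjoint from $b_g$. So one of them contains $\theta_{2g-1}$ and the other contains $\theta_{2g}$.

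It follows that the $N$ vertices of type $\alpha$ have distinct positions, and that each vertex of type $\mu$ contains exactly one $\theta_j$. The subpath between $\alpha_j$ and $\alpha_{j+1}$ therefore covers only two of these times, so their positions are consecutive. Thus each key occupies an interval of positions, forward or backward. The strings are palindromes, so we obtain a concatenation of them.

If this concatenation and $s$ both had a $1$ in position $g$, then $c_g$ would contain the corresponding $\alpha$. It would then be active together with the triangle at $\alpha$, giving three active core vertices in layer 2. Hence the ordering is a solution.

\emph{From an ordering to a decomposition.} Use the intended layers. To \emph{visit} a set means to let its vertices enter and leave one at a time. First $X_0,X_2,X_4$ enter, and we visit $Y_1$ and $Y_3$. Then $X_1$ and $X_3$ enter, $X_2$ leaves, and we visit $Y_2$. All ruler vertices except $u_0,u_4$ leave. Next $Z_3$, $Q$ and $y$ enter, $y$ and $Q-a_0$ leave, and $Z_1,Z_2$ enter.

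For $g=1,\dots,N$, let $\beta\,\mu\,\alpha\,\mu'\,\beta'$ be the part of a key that belongs to position $g$. Perform the following steps, beginning with $a_{g-1}$ active.
\begin{enumerate}
\item If a new key starts, $\beta$ enters. Then $\mu$ enters and $\beta$ leaves.
\item Now $b_g$ enters, and we visit the gate vertices of $a_{g-1},b_g$. Then $c_g$ enters, if it exists, and $a_{g-1}$ leaves.
\item Next $\alpha$ enters and $\mu$ leaves. If there is a triangle at $\alpha$, then $c_g$ does not exist, and the two extra vertices enter together and leave. Then $\mu'$ enters and $\alpha$ leaves.
\item Now $a_g$ enters and $c_g$ leaves. We visit the gate vertices of $b_g,a_g$, and $b_g$ leaves.
\item Finally $\beta'$ enters and $\mu'$ leaves. If the key ends, $\beta'$ leaves.
\end{enumerate}
Layers $1,2,3$ never have more than $1,2,1$ active core vertices. At the end, $Z_1$ and $Z_2$ leave, and $Q'-a_N$ and $y'$ enter. All edges are covered, and the width is $k$.
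\end{proof}

Theorems~\ref{thm:tiling} and~\ref{thm:sat} show what it would take to improve Theorems~\ref{thm:one} and~\ref{thm:k}.

\begin{corollary}
If any property in Theorem~\ref{thm:one} can be tested in time $2^{o(\sqrt n)}$, then tiling problems can be solved in time $2^{o(N)}$, and 3-SAT in time $2^{o(m)}$. If, for some fixed $k\ge2$, layered pathwidth at most $k$ can be tested in time $2^{o(n/\log n)}$, then 3-SAT can be solved in time $2^{o(m)}$.
\end{corollary}

\end{document}
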